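\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{metatheorem}[theorem]{Meta-Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\sS{\mathscr S}
\def\be{\mathbf e}
\def\ud{\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Estimates for mass-action diffusions]{H\"older and Harnack estimates for mass-action diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Krylov--Safonov H\"older estimate and the parabolic Harnack inequality, up to all faces of the simplex, for energy exchange diffusions on any connected graph. The coefficients are merely measurable and the inward drift may be arbitrarily weak. Unless the graph is complete, these operators are not of Kimura type: at some corners the drift normal to a face vanishes. The estimates hold in a scale invariant form for a general class of mass-action diffusions, which also contains the Peierls equation of wave turbulence. In this class, H\"older continuity in the Euclidean metric, the strong Feller property and uniform ergodicity are each equivalent to a bootstrap percolation condition on the vertices of the state space.
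\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the boundary regularity of a class of degenerate parabolic equations whose prototype is attached to a connected graph on $\{1,\dots,d\}$. It is posed on the simplex of probability vectors and reads
\begin{equation}\label{eq:graph}
\partial_tu+\sum_{\{i,j\}\text{ edge}}\Bigl[\tfrac12\theta_{ij}\,x_ix_j(\partial_i-\partial_j)^2u+\bigl(q_{ji}x_j-q_{ij}x_i\bigr)(\partial_i-\partial_j)u\Bigr]=f .
\end{equation}
The second order term describes a random exchange between neighbouring sites, and the first order term a flow along the edges. We only assume that $\theta_{ij}$ and $q_{ij}$ are measurable functions of $(t,x)$ lying between two positive constants. With constant coefficients, \eqref{eq:graph} includes the Brownian energy process \cite{GKRV}. Variable coefficients arise in the weak coupling limit of anharmonic oscillators \cite{LO}, and discontinuous ones arise when the rates are controlled. The question is whether the Krylov--Safonov theory \cite{KS79,KS80}, which applies in the interior, extends to the whole simplex. We show that it does (see Meta-Theorem \ref{meta} and Theorems \ref{thm:local} and \ref{thm:global}).

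For the complete graph, \eqref{eq:graph} is a Wright--Fisher equation and its operator is of Kimura type: near the face $\{x_i=0\}$, the variance of the $i$th coordinate is comparable to $x_i$ and its drift is bounded below. For such operators with regular coefficients, there is a Schauder theory \cite{EM} and there are Harnack inequalities \cite{EM16,EP}. H\"older estimates that do not involve a modulus of continuity of the coefficients are also known. Daskalopoulos and Lee \cite{DL} treated a single face. The simplex with a constant noise intensity and a continuous, strongly inward drift is treated in \cite{BCCD}. The work closest to ours is that of Zhang and Du \cite{ZD}, who proved the Krylov--Safonov estimate for square-root diffusions in an orthant with measurable coefficients and a drift that is bounded below near each face.

These hypotheses fail for every other connected graph. Take the path $1-2-\dots-d$ and the point $(1,0,\dots,0)$. The variance of the third coordinate vanishes there to second order, and its drift is zero. The $i$th coordinate is fed only through the previous one, and it is of order $t^{i-1}$ at time $t$. At nearby points the orders of magnitude depend on how $t$ compares with the coordinates, so that no single dilation describes the operator. Related higher order degeneracies have been studied for catalytic branching networks with regular coefficients \cite{DP,XX}, and for a Grushin operator with measurable coefficients and no boundary \cite{Mo}. For constant rates, spectral gaps of exchange models on general graphs are studied in \cite{KQS}. We know of no earlier H\"older or Harnack estimate for \eqref{eq:graph} with measurable coefficients on a graph that is not complete.

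Our proof attaches to each point $x$ and each time scale $r$ a vector $m(x,r)$, defined by a max-product equation, which gives the sizes of the coordinates after time $r$. The key observation is that the dominant flows in this equation form no cycle: a coordinate that grows is fed by strictly larger ones. We can therefore raise the coordinates to their natural sizes in decreasing order. After this has been done, the equation is uniformly elliptic in a suitable norm. The strategy of leaving the boundary before applying the interior estimate is used for square-root diffusions in \cite{ABBP,ZD}, and an induction over coordinates ranked by size is used in \cite{BCCD}. Our balls are analogues of those of Nagel, Stein and Wainger \cite{NSW}. The argument applies equally when an exchange involves more than two sites, and we present it in that generality.

Section \ref{se:model} describes the model and gives an informal version of the results. Section \ref{se:geometry} constructs the intrinsic cylinders and contains the full statements. In Section \ref{se:proofs} we derive them from a hitting estimate, Proposition \ref{prop:hit}, which is proved in Section \ref{se:hit}.

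\vspace{5pt}
\noindent\textbf{Notation.} We write $[d]=\{1,\dots,d\}$ and denote by $(\be_i)_{i\in[d]}$ the canonical basis of $\R^d$. For a multi-index $\nu$, we set $x^\nu=\prod_ix_i^{\nu_i}$, with $0^0=1$, and $|\nu|=\sum_i\nu_i$. The support of a vector is the set of indices of its non-zero entries. Inequalities between vectors are understood coordinatewise. The Lebesgue measure of a set $\Gamma$ is $|\Gamma|$.

\section{The model and a first account of the results}\label{se:model}

\subsection{Networks and their coefficients}
A \emph{network} is a finite non-empty set $\cE$ of reactions. A reaction $e$ consists of a direction $\zeta_e\in\R^d\setminus\{0\}$, with support $S_e$, and a multi-index $\nu_e$ such that
\[
\nu_{e,i}\ge1\qquad\text{for all }i\in S_e .
\]
Let $V$ be the span of the vectors $\zeta_e$, let $n=\dim V$ and let $D=\max_e|\nu_e|$. Given $x^0\in(0,\infty)^d$, the state space is
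\[
\cP=(x^0+V)\cap[0,\infty)^d .
\]
We assume that $\cP\subset[0,1]^d$. Any bounded state space is reduced to this case by a dilation, which only changes the constant $\Lambda$ below.

Fix $\Lambda\ge1$. Let $\cA$ be the compact convex set of parameters $\alpha=(\Theta,q,c)$, where $\Theta$ is a symmetric $\cE\times\cE$ matrix with spectrum in $[\Lambda^{-1},\Lambda]$, where $q_{e,i}\in[\Lambda^{-1},\Lambda]$ for $i\in S_e$, and where $|c_e|\le\Lambda$. We set
\begin{equation}\label{eq:coef}
\begin{split}
a^\alpha(x)&=\sum_{e,e'\in\cE}\Theta_{ee'}\sqrt{x^{\nu_e}x^{\nu_{e'}}}\;\zeta_e\zeta_{e'}^{\mathsf T},\\
b^\alpha(x)&=\sum_{e\in\cE}\Bigl(c_ex^{\nu_e}+\sum_{j\in S_e}q_{e,j}\,\zeta_{e,j}\,x^{\nu_e-\be_j}\Bigr)\zeta_e,
\end{split}
\end{equation}
and $\cL^\alpha=\frac12\sum_{i,j}a^\alpha_{ij}\partial^2_{ij}+b^\alpha\cdot\nabla$. The noises of different reactions may thus be correlated. A constant is called \emph{structural} if it depends only on the network and on $\Lambda$.

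Equation \eqref{eq:graph} corresponds to one reaction per edge, with $\zeta_e=\be_i-\be_j$ and $\nu_e=\be_i+\be_j$. A second example is the Peierls, or Brout--Prigogine, operator of wave turbulence with finitely many modes, see \cite{ES}:
\begin{equation}\label{eq:peierls}
\sum_{e\in\cE}w_e\,(\zeta_e\cdot\nabla)\bigl(x^{\nu_e}\,\zeta_e\cdot\nabla\bigr),\qquad w_e>0 .
\end{equation}
Here a resonant triad has $\zeta_e=\be_k-\be_i-\be_j$ and $\nu_e=\be_i+\be_j+\be_k$, and similarly for a quartet. The parameters are $\Theta=\mathrm{diag}(2w_e)$, $q_{e,i}=w_e\nu_{e,i}$ and $c=0$.

The $i$th coordinate is governed by the polynomial $\gamma_i(x)=\sum_{e:\,i\in S_e}x^{\nu_e-\be_i}$. For a structural $C_1\ge1$, all $x\in[0,1]^d$ and all $\alpha\in\cA$,
\begin{equation}\label{eq:coord}
a^\alpha_{ii}(x)\le C_1x_i\gamma_i(x),\qquad C_1^{-1}\gamma_i(x)-C_1x_i\le b_i^\alpha(x)\le C_1\bigl(\gamma_i(x)+x_i\bigr).
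\end{equation}
Indeed, only the reactions with $i\in S_e$ contribute. In $b_i^\alpha$, the term $j=i$ equals $q_{e,i}\zeta_{e,i}^2x^{\nu_e-\be_i}$, and every other monomial is divisible by $x_i$.

\subsection{Processes and solutions}
An \emph{admissible process} from $(s,y)$ is a continuous adapted $\cP$-valued process $(X_t)_{t\ge s}$ with $X_s=y$ such that, for some progressively measurable $\cA$-valued process $(\alpha_t)$, the process $X_t-\int_s^tb^{\alpha_v}(X_v)\ud v$ is a martingale with bracket $\int_s^ta^{\alpha_v}(X_v)\ud v$.

Given a Borel map $\alpha:\cP\to\cA$, a \emph{Markov solution} is a Borel strong Markov family $(\Pr_x)_{x\in\cP}$ under which the canonical process is admissible from $(0,x)$, with $\alpha_t=\alpha(X_t)$. Its semigroup is denoted by $(P_t)$.

A \emph{cylinder} is the product of a compact interval and a compact convex subset of $\cP$, with non-empty interior in $\R\times(x^0+V)$. The following class lets us treat classical solutions and semigroups together.

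\begin{definition}\label{def:S}
Let $Q$ be a cylinder and $F\ge0$. A bounded Borel function $u$ on $Q$ belongs to $\sS(Q,F)$ if, for every $(s,y)\in Q$ and $\varepsilon>0$, there is an admissible process from $(s,y)$ such that
\[
\bigl|\E[u(\tau,X_\tau)]-u(s,y)\bigr|\le F\,\E[\tau-s]+\varepsilon
\]
whenever $\tau$ is the entrance time of $(t,X_t)$ into a closed set and $(t,X_t)\in Q$ for all $t\le\tau$, almost surely.
\end{definition}

This class is preserved by restriction to smaller cylinders, by adding constants and by a change of sign. The proofs of the next three statements are given in Subsection \ref{subse:aux}.

\begin{proposition}\label{prop:exist}
If $\alpha:[0,\infty)\times\cP\to\cA$ is continuous, then from every point there is an admissible process with $\alpha_t=\alpha(t,X_t)$. If moreover $\alpha$ does not depend on time, there is a Markov solution.
\end{proposition}

\begin{proposition}\label{prop:examples}
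\emph{(i)} Let $u$ be of class $C^{1,2}$ near a cylinder $Q$. If at almost every point of $Q$ there is $\alpha\in\cA$ with $|\partial_tu+\cL^\alpha u|\le F$, then $u\in\sS(Q,F)$.

\emph{(ii)} For a Markov solution and a bounded Borel function $g$, the function $(t,x)\mapsto P_{T-t}g(x)$ belongs to $\sS([0,T]\times\cP,0)$.
\end{proposition}

Item (i) covers smooth solutions of linear equations with measurable coefficients, and of Bellman and Isaacs equations built from the operators $\cL^\alpha$.

\begin{proposition}\label{prop:occupation}
There are structural $C,\kappa>0$ such that every admissible process starting at time $0$ satisfies
\[
\E\int_0^T\gamma_i(X_t)\mathbf 1_{\{X^i_t<h\}}\ud t\le C(1+T)h^\kappa,\qquad i\in[d],\ h>0 .
\]
\end{proposition}

\subsection{Percolation and the meta-statement}
Given $x\in\cP$, call the indices in its support \emph{infected}. Then apply the following rule as long as possible: $i$ becomes infected if there is a reaction $e$ with $i\in S_e$ such that the whole support of $\nu_e-\be_i$ is infected. We say that $x$ \emph{percolates} if all indices end up infected, and we denote by $\cP^*$ the set of such points. The indices that are never infected play the role of a siphon in reaction network theory \cite{ADS}.

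The set $\cP^*$ contains every point with positive coordinates. Since the support of any point contains that of a vertex, $\cP^*=\cP$ if and only if all vertices of $\cP$ percolate. For \eqref{eq:graph}, the infection spreads along edges, so $\cP^*=\cP$ for every connected graph. For the single triad $\zeta=(-1,-1,1)$ in \eqref{eq:peierls}, we have $\cP^*=\cP$ exactly when the conserved quantity $x_1-x_2$ is not zero.

\begin{metatheorem}\label{meta}
Around every point of $\cP^*$, solutions satisfy a H\"older estimate and a Harnack inequality in suitable cylinders, with structural constants. If $\cP^*=\cP$, then every Borel coefficient admits a Markov solution, and all Markov solutions are strong Feller and exponentially ergodic. If $\cP^*\neq\cP$, then no Markov solution has either property.
\end{metatheorem}

The cylinders are defined in the next section, where Theorems \ref{thm:local}, \ref{thm:global} and \ref{thm:sharp} make this statement precise.

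\section{From the intrinsic cylinders to the full statements}\label{se:geometry}

\subsection{Natural sizes of the coordinates}
For $x\in\cP$ and $r\in(0,1/2]$, let $m=m(x,r)$ be the least solution in $[0,1]^d$ of
\begin{equation}\label{eq:m}
m_i=\max\Bigl(x_i,\ r\max_{e:\,i\in S_e}m^{\nu_e-\be_i}\Bigr),\qquad i\in[d],
\end{equation}
an empty maximum being zero. It is the increasing limit of the iterates of the right-hand side, started from $x$. Hence it is non-decreasing in $r$, and $m_i>0$ exactly when $i$ ends up infected. Multiplying \eqref{eq:m} by $m_i$ gives
\begin{equation}\label{eq:key}
r\,m^{\nu_e}\le m_i^2,\qquad i\in S_e .
\end{equation}
We call $i$ a \emph{root} of $(x,r)$ if $m_i=x_i$.

\begin{lemma}\label{lem:order}
\emph{(i)} If $i$ is not a root of $(x,r)$, there is a reaction $e$ with $i\in S_e$ such that $m_i=r\,m^{\nu_e-\be_i}$ and $m_j>m_i$ for all $j$ in the support of $\nu_e-\be_i$.

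\emph{(ii)} There is a structural $N_0$ with the following property. Let $x,y\in\cP$, $r,s\in(0,1/2]$ and $K\ge1$. If $s\le Kr$ and $y_i\le Km_i(x,r)$ for every root $i$ of $(y,s)$, then $m(y,s)\le K^{N_0}m(x,r)$.
\end{lemma}

\begin{proof}
(i) Take $e$ attaining the maximum in \eqref{eq:m}. All entries of $m$ are at most $1$, so $0<m_i\le rm_j$ for $j$ in the support of $\nu_e-\be_i$.

(ii) Relabel so that $m_1(y,s)\ge\dots\ge m_d(y,s)$. Put $n_0=0$ and $n_i=1+Dn_{i-1}$. We show by induction that $m_i(y,s)\le K^{n_i}m_i(x,r)$. For a root of $(y,s)$, this follows from the assumption. Otherwise (i) gives a reaction for which $\nu_e-\be_i$ is supported in $[i-1]$, and
\[
m_i(y,s)=s\,m(y,s)^{\nu_e-\be_i}\le K^{1+Dn_{i-1}}\,r\,m(x,r)^{\nu_e-\be_i}\le K^{n_i}m_i(x,r).
\]
Take $N_0=n_d$.
\end{proof}

Let $Z=(\sum_e|\zeta_e|^2)^{1/2}$. For $x\in\cP^*$ we define a Euclidean norm on $V$ by
\begin{equation}\label{eq:norm}
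\|v\|_{x,r}=2Z\min\Bigl\{|w|:\ w\in\R^{\cE},\ v=\sum_ew_e\sqrt{r\,m(x,r)^{\nu_e}}\;\zeta_e\Bigr\},
\end{equation}
and we set
\[
B(x,r)=\{y\in\cP:\|y-x\|_{x,r}\le1\},\qquad Q(t,x,r)=[t,t+r]\times B(x,r).
\]
Note that $r$ is a time scale. For the path and $x=\be_1$, we find $m_i=r^{i-1}$, as announced in the introduction.

\begin{lemma}\label{lem:geometry}
There are structural $N,C_2\ge1$ such that the following holds for $x\in\cP^*$, $r\le1/2$, $v\in V$ and $\theta\in(0,1]$.
\begin{itemize}
\item[(i)] $|v_i|\le\frac12m_i(x,r)\|v\|_{x,r}$ for all $i$.
\item[(ii)] $m(x,\theta r)\ge\theta^Nm(x,r)$, and $\theta^{-1/2}\|v\|_{x,r}\le\|v\|_{x,\theta r}\le\theta^{-N}\|v\|_{x,r}$.
\item[(iii)] If $y\in B(x,r)$, then $y\in\cP^*$, and
\[
C_2^{-1}m(x,r)\le m(y,r)\le C_2m(x,r),\qquad C_2^{-1}\|v\|_{x,r}\le\|v\|_{y,r}\le C_2\|v\|_{x,r}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{eq:key} and the Cauchy--Schwarz inequality. Lemma \ref{lem:order}(ii) with $y=x$ and $K=1/\theta$, together with monotonicity, gives $\theta^{N_0}m(x,r)\le m(x,\theta r)\le m(x,r)$. Inserting this in \eqref{eq:norm} proves (ii) with $N=1+DN_0$.

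Let $y\in B(x,r)$. By (i), $y\le\frac32m(x,r)$. If $i$ is a root of $(x,r)$, then (i) also gives $x_i\le2y_i\le2m_i(y,r)$. Thus Lemma \ref{lem:order}(ii) applies in both directions with $K=2$. This compares $m(x,r)$ with $m(y,r)$, and the comparison of the norms follows.
\end{proof}

\subsection{Full statements}
We begin with the local estimates. Their constants do not deteriorate as $x$ approaches $\cP\setminus\cP^*$.

\begin{theorem}\label{thm:local}
There are structural $C\ge1$ and $\eta\in(0,1)$ with the following properties. Let $x\in\cP^*$, $r\le1/2$ and $u\in\sS(Q(t,x,r),F)$. Then
\begin{equation}\label{eq:holder}
\osc_{Q(t,x,\rho)}u\le C\Bigl(\frac\rho r\Bigr)^\eta\Bigl(\osc_{Q(t,x,r)}u+Fr\Bigr),\qquad 0<\rho\le r .
\end{equation}
If $F=0$ and $u\ge0$, then
\begin{equation}\label{eq:harnack}
\sup_{B(x,r/64)}u\bigl(t+\tfrac23r,\cdot\bigr)\le C\inf_{B(x,r/64)}u(t,\cdot).
\end{equation}
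\end{theorem}

The next theorem applies in particular to \eqref{eq:graph} on every connected graph.

\begin{theorem}\label{thm:global}
Assume that $\cP^*=\cP$. There are $C$ and $T_0$, depending only on the network, $\Lambda$ and $\cP$, such that the following holds.
\begin{itemize}
\item[(i)] For $u\in\sS([0,T]\times\cP,F)$, $r\le1/2$, $s,t\in[0,T-r]$ and $x,y\in\cP$,
\[
|u(s,x)-u(t,y)|\le Cr^{-\eta}\bigl(|t-s|^\eta+|x-y|^{\eta/N}\bigr)\bigl(\|u\|_\infty+Fr\bigr).
\]
\item[(ii)] If $0\le u\in\sS([0,T_0+1]\times\cP,0)$, then $\sup_{\cP}u(T_0,\cdot)\le C\inf_{\cP}u(0,\cdot)$.
\item[(iii)] Every Borel map $\alpha:\cP\to\cA$ has a Markov solution. Every Markov solution is strong Feller and has a unique invariant probability $\pi$, and
\[
\sup_{x\in\cP}\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{-t/C}.
\]
\item[(iv)] Suppose that the component $\Theta$ of $\alpha$ is continuous on $\cP\cap(0,\infty)^d$ and that, for some constant $L$, the coefficients satisfy $2x_ib_i\ge a_{ii}-Lx_i^2$ for all $i$. Then the admissible process with $\alpha_t=\alpha(X_t)$ is unique in law from every point of $\cP$, including the boundary.
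\end{itemize}
\end{theorem}

The inequality in (iv) holds if $\Theta$ is diagonal and $2q_{e,i}\ge\Theta_{ee}$, which is the case for \eqref{eq:peierls}. The percolation condition cannot be weakened, whatever the regularity of the coefficients.

\begin{theorem}\label{thm:sharp}
If $\cP^*\ne\cP$, there is a non-empty proper face of $\cP$ that no admissible process can enter or leave. Its indicator function is a discontinuous element of $\sS([0,T]\times\cP,0)$. No Markov solution is then strong Feller, and none converges in total variation to a limit independent of the starting point.
\end{theorem}

\begin{remark}
We do not claim uniqueness in law outside Theorem \ref{thm:global}(iv). For Borel coefficients it can fail even for uniformly elliptic operators \cite{Na}, which is why (iii) is stated for all Markov solutions. Rates that are unbounded relative to \eqref{eq:coef}, such as those of \cite{DoLi}, are not covered.
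\end{remark}

\subsection{Proofs of the auxiliary statements of Section \ref{se:model}}\label{subse:aux}

\subsubsection{Proof of Proposition \ref{prop:exist}}
Extend $\alpha$ to $x\in\R^d$ by projecting on $\cP$, and evaluate the monomials in \eqref{eq:coef} at the projection of $x$ on $[0,1]^d$. The resulting coefficients are bounded and continuous. The martingale problem therefore has solutions, and in the time homogeneous case it has a strong Markov selection \cite[Theorem 6.1.7 and Section 12.2]{SV}.

A solution starting in $\cP$ stays in $x^0+V$, because $b$ and the range of $a$ lie in $V$. By \eqref{eq:coord}, we have $a_{ii}=0$ and $b_i\ge0$ on $\{x_i\le0\}$. So $X^i$ is non-decreasing on any interval where it is negative, and it never becomes negative. Hence $X$ stays in $\cP$. \qed

\subsubsection{Proof of Proposition \ref{prop:examples}}
(i) Since $\cA$ is compact, the set of points where a suitable $\alpha$ exists is closed, so it is all of $Q$. Given $\varepsilon>0$, the parameter chosen at a point gives $|\partial_tu+\cL^\alpha u|\le F+\varepsilon$ on a neighbourhood of that point. The set $\cA$ is convex and $\cL^\alpha$ is linear in $\alpha$. A partition of unity thus produces a continuous map $\alpha:Q\to\cA$ for which the same inequality holds on $Q$. Extend it by projecting on $Q$, and use Proposition \ref{prop:exist} and It\^o's formula.

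(ii) This is the strong Markov property. \qed

\subsubsection{Proof of Proposition \ref{prop:occupation}}
Let $\kappa=1/(2C_1^2)$ and $\phi(\xi)=\int_0^\xi(1+s/h)^{-\kappa}\ud s$. Then $\xi\phi''\ge-\kappa\phi'$, and $\xi\phi'\le\phi\le2h^\kappa$ on $[0,1]$. By \eqref{eq:coord}, the drift of $\phi(X^i_t)$ is at least
\[
\phi'(X_t^i)\Bigl(\frac{\gamma_i(X_t)}{2C_1}-C_1X^i_t\Bigr)\ge\frac{\gamma_i(X_t)}{4C_1}\mathbf 1_{\{X^i_t<h\}}-2C_1h^\kappa .
\]
Integrate over $[0,T]$ and take expectations. \qed

\section{From the hitting estimate to the main theorems}\label{se:proofs}
In this section we admit the following proposition.

\begin{proposition}\label{prop:hit}
There is a structural $\delta_\star\in(0,1/4]$ with the following properties. Let $x\in\cP^*$ and $r\le1/2$.

\emph{(i)} There is $z\in\cP$ with $\|z-x\|_{x,r}\le1/2$ and $z\ge\delta_\star m(x,r)$.

\emph{(ii)} Let $\delta\in(0,\delta_\star]$ and $\mu\in(0,1]$. Let $z\in\cP$ satisfy $\|z-x\|_{x,r}\le1/2$ and $z\ge\delta m(x,r)$, and set
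\[
\Sigma=[t+r/2,\,t+r]\times\{y\in x+V:\|y-z\|_{x,r}\le\delta/2\}.
\]
Let $\Gamma\subset\Sigma$ be compact, with $|\Gamma|\ge\mu|\Sigma|$. Let $X$ be admissible from $(s,y)$, where $s\in[t,t+r/8]$ and $\|y-x\|_{x,r}\le1/4$. Then the graph of $X$ hits $\Gamma$ before $\|X-x\|_{x,r}$ reaches $1$ with probability at least $p$, where $p>0$ depends only on $\delta$, $\mu$, the network and $\Lambda$.
\end{proposition}

By Lemma \ref{lem:geometry}(i), the points of $\Sigma$ have positive space coordinates, so $\Sigma\subset Q(t,x,r)$. By Lemma \ref{lem:geometry}(ii), every point of $Q(t,x,r/16)$ is an allowed starting point. Apply Definition \ref{def:S} with the first time at which the graph hits $\Gamma$, the norm $\|X-x\|_{x,r}$ reaches $1$, or the time reaches $t+r$. We obtain
\begin{equation}\label{eq:growth}
\inf_{Q(t,x,r/16)}u\ge p\inf_\Gamma u-Fr\qquad\text{whenever }0\le u\in\sS(Q(t,x,r),F).
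\end{equation}

\subsection{Proof of Theorem \ref{thm:local}: the H\"older estimate}
Take $z$ from Proposition \ref{prop:hit}(i) and $\delta=\delta_\star$. Let $\omega(\rho)$ be the oscillation of $u$ on $Q(t,x,\rho)$. The two functions $u-\inf u$ and $\sup u-u$ are non-negative and add up to $\omega(r)$. One of them is therefore at least $\omega(r)/2$ on half of $\Sigma$, and hence on a compact subset of measure at least $|\Sigma|/4$. Applying \eqref{eq:growth} to this function gives
\[
\omega(r/16)\le(1-p/2)\,\omega(r)+Fr
\]
with a structural $p\le1$. The same holds at every smaller scale. Since $1-p/2\ge1/2$, iteration yields $\omega(16^{-k}r)\le(1-p/2)^k(\omega(r)+3Fr)$, and \eqref{eq:holder} follows. \qed

\subsection{Proof of Theorem \ref{thm:local}: the Harnack inequality}
We first show that positivity spreads from a small cylinder with a polynomial loss. We then combine this with \eqref{eq:holder} by the classical argument of \cite{KS80,DB}. Throughout, $F=0$ and $u\ge0$.
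\vskip4pt

\textit{First Step.} Let $\theta\le1/4$, $t'\in[t+r/2,t+3r/4]$ and $x'\in B(x,r)$. Suppose that $B(x',\theta r)\subset\{\|\cdot-x\|_{x,r}\le1/2\}$. We claim that
\begin{equation}\label{eq:spread}
\inf_{Q(t,x,r/16)}u\ge p_\theta\inf_{Q(t',x',\theta r)}u,
\end{equation}
where $p_\theta>0$ depends only on $\theta$, the network and $\Lambda$.

Let $z$ be the point given by Proposition \ref{prop:hit}(i) for $(x',\theta r)$, and put $\delta=\delta_\star\theta^N/C_2$. Then $\|z-x\|_{x,r}\le1/2$, and $z\ge\delta m(x,r)$ by Lemma \ref{lem:geometry}. The same lemma shows that $\|y-z\|_{x,r}\le\delta/2$ implies $\|y-z\|_{x',\theta r}\le1/2$. Hence
\[
\Gamma=[t',t'+\theta r]\times\{y:\|y-z\|_{x,r}\le\delta/2\}
\]
is contained in $Q(t',x',\theta r)$. It fills the proportion $2\theta$ of $\Sigma$, so \eqref{eq:spread} follows from \eqref{eq:growth}.
\vskip4pt

\textit{Second Step.} Let $\theta_1=1/(16C_2^2)$ and $\rho_k=2^{-k}\theta_1r$, and set
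\[
R=[t+5r/8,\,t+3r/4]\times\{y\in\cP:\|y-x\|_{x,r}\le1/4\}.
\]
For $(t',y)\in R$ and $\rho\le r$, Lemma \ref{lem:geometry} gives
\begin{equation}\label{eq:engulf}
\|y'-y\|_{x,r}\le C_2\sqrt{\rho/r},\qquad y'\in B(y,\rho).
\end{equation}
In particular $B(y,\theta_1r)\subset\{\|\cdot-x\|_{x,r}\le1/2\}$. We claim that, for structural $c>0$ and $K\ge2$,
\begin{equation}\label{eq:poly}
\inf_{Q(t,x,r/16)}u\ge cK^{-k}\inf_{Q(t',y,\rho_k)}u,\qquad (t',y)\in R,\ k\ge0 .
\end{equation}
For $0\le j\le k$, let $r_j=2^j\rho_k$ and $t_j=t'+\rho_k-r_j$, and let $h_j$ be the infimum of $u$ on $Q(t_j,y,r_j/16)$. The cylinders $Q(t_j,y,r_j)$ lie in $Q(t,x,r)$, and $t_{j-1}=t_j+r_j/2$. We may therefore apply \eqref{eq:spread} in $Q(t_j,y,r_j)$, with $x'=y$ and $\theta=1/32$, and we get $h_j\ge p_{1/32}h_{j-1}$. Finally $r_k=\theta_1r$ and $t_k\in[t+r/2,t+3r/4]$. One more application of \eqref{eq:spread}, in $Q(t,x,r)$ and with $\theta=\theta_1/16$, proves \eqref{eq:poly}.
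\vskip4pt

\textit{Third Step.} Choose a structural $k_0$ such that
\[
\sum_{k\ge k_0}C_2\sqrt{\rho_k/r}\le\frac18,\qquad\sum_{k\ge k_0}\rho_k\le\frac r{12}.
\]
Let $y\in B(x,r/64)$, so that $\|y-x\|_{x,r}\le1/8$. Put $\xi_{k_0}=(t+2r/3,y)$ and suppose that $M=u(\xi_{k_0})>0$. Given $\xi_k$, choose $\xi_{k+1}\in Q(\xi_k,\rho_k)$ with $u(\xi_{k+1})>Ku(\xi_k)$, if there is such a point. By \eqref{eq:engulf}, all these points lie in $R$.

Since $u$ is bounded, the construction stops at some index $k$. Then $u(\xi_k)\ge K^{k-k_0}M$, and $0\le u\le Ku(\xi_k)$ on $Q(\xi_k,\rho_k)$. By \eqref{eq:holder}, there is a structural $l$ such that $u\ge u(\xi_k)/2$ on $Q(\xi_k,\rho_{k+l})$. Now \eqref{eq:poly} gives
\[
\inf_{Q(t,x,r/16)}u\ge\tfrac12cK^{-k-l}K^{k-k_0}M=\tfrac12cK^{-l-k_0}M,
\]
which proves \eqref{eq:harnack}. \qed

\subsection{Proof of Theorem \ref{thm:global}}
\textit{First Step: the estimates.} Each ball $B(x,1/2)$ is a neighbourhood of $x$ in $\cP$. By compactness and Lemma \ref{lem:geometry}(iii), the entries of $m(x,1/2)$ are bounded below uniformly on $\cP$. Lemma \ref{lem:geometry}(ii) then gives
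\begin{equation}\label{eq:euclid}
\|v\|_{x,\rho}\le C\rho^{-N}|v|,\qquad x\in\cP,\ \rho\le1/2 .
\end{equation}
For (i), assume that $s\le t$ and let $\rho=\max(t-s,(C|x-y|)^{1/N})$. If $\rho\le r$, then $(t,y)\in Q(s,x,\rho)$ and \eqref{eq:holder} applies. If $\rho>r$, the bound $2\|u\|_\infty$ suffices.

By \eqref{eq:euclid}, there is an integer $J$ such that any segment of $\cP$ has a subdivision $x_0,\dots,x_J$ with $x_{j+1}\in B(x_j,1/128)$. Applying \eqref{eq:harnack} in the cylinders $Q(j/3,x_j,1/2)$ proves (ii) with $T_0=J/3$.

Consider a Markov solution. By Proposition \ref{prop:examples}(ii), item (i) gives the strong Feller property. Item (ii) gives $P_{T_0+1}(x,A)\ge C^{-1}P_1(y,A)$ for all $x,y$ and all Borel sets $A$. This is Doeblin's condition, and it implies the ergodic statement in (iii).
\vskip4pt

\textit{Second Step: construction of a Feller family.} Let $\alpha$ be Borel. By mollification, there are continuous maps $\alpha_k:\cP\to\cA$ converging to $\alpha$ almost everywhere. Let $(\Pr^k_x)$ be Markov solutions given by Proposition \ref{prop:exist}.

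For continuous $g$, the functions $(t,x)\mapsto P^k_tg(x)$ are equicontinuous. This follows from (i) for $t>0$, and from the bound $\E^k_x|X_t-x|^2\le Ct$ near $t=0$. Along a subsequence they converge locally uniformly, for every continuous $g$, and the limits define a Feller semigroup. The laws $\Pr^k_x$ are tight, since the coefficients are uniformly bounded, and their finite dimensional distributions converge. Thus $\Pr_x^k\to\Pr_x$ weakly, where $(\Pr_x)$ is a Feller, hence strong Markov, family on continuous paths.
\vskip4pt

\textit{Third Step: identification of the coefficients.} The integrand in Proposition \ref{prop:occupation} is lower semicontinuous, so that estimate also holds under $\Pr_x$. Letting $h\to0$, we see that $\gamma_i(X_t)\mathbf 1_{\{X^i_t=0\}}=0$ for almost every $t$. At a percolating point with a zero coordinate, the first newly infected index $i$ satisfies $x_i=0<\gamma_i(x)$. Hence $X$ spends no time on the boundary. Writing $G_\varepsilon=\{x:\min_ix_i\le\varepsilon\}$, which is closed, we deduce that
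\begin{equation}\label{eq:layer}
\limsup_{k\to\infty}\E^k_x\int_0^T\mathbf 1_{G_\varepsilon}(X_t)\ud t\le\E_x\int_0^T\mathbf 1_{G_\varepsilon}(X_t)\ud t\xrightarrow[\varepsilon\to0]{}0 .
\end{equation}

Krylov's inequality \cite{Kr86} states that an It\^o process in $\R^n$ with bounded drift and bounded covariance $a_t$ satisfies $\E\int_0^T(\det a_t)^{1/(n+1)}|h(t,X_t)|\ud t\le C\|h\|_{L^{n+1}}$, where $C$ depends only on $n$, $T$ and the bounds. Outside $G_\varepsilon$, the matrices $a^\alpha$ are uniformly positive definite on $V$. Therefore
\begin{equation}\label{eq:krylov}
\E^k_x\int_0^T|h(X_t)|\mathbf 1_{\{X_t\notin G_\varepsilon\}}\ud t\le C_{\varepsilon,T}\|h\|_{L^{n+1}(\cP)} .
\end{equation}
This passes to $\Pr_x$ for continuous $h$ by lower semicontinuity, and it then extends to Borel $h$.

Let $\varphi$ be smooth. The functions $g_k=\cL^{\alpha_k}\varphi$ are continuous and uniformly bounded, and they converge almost everywhere to $g=\cL^\alpha\varphi$. By \eqref{eq:layer} and \eqref{eq:krylov},
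\[
\lim_{j\to\infty}\limsup_{k\to\infty}\E_x^k\int_0^T|g_k-g_j|(X_t)\ud t=0,\qquad\lim_{j\to\infty}\E_x\int_0^T|g-g_j|(X_t)\ud t=0 .
\]
In the martingale identity under $\Pr^k_x$, tested against a bounded continuous functional of the past, replace $g_k$ by $g_j$. Let $k\to\infty$ and then $j\to\infty$. We find that $\varphi(X_t)-\int_0^tg(X_s)\ud s$ is a $\Pr_x$-martingale. This completes the proof of (iii).
\vskip4pt

\textit{Fourth Step: uniqueness.} Under the assumptions of (iv), consider first a starting point with positive coordinates. Until $X^i$ vanishes, $\log X^i$ is non-positive and its drift is at least $-L/2$. Its local martingale part is thus bounded above on bounded time intervals, and so cannot tend to $-\infty$ in finite time. Hence the boundary is never reached. In the interior, $a$ is continuous and positive definite on $V$, and $b$ is bounded. The law is therefore unique by the Stroock--Varadhan theorem and localization \cite[Theorem 7.2.1 and Chapter 10]{SV}.

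Now let $X$ be a solution from an arbitrary $x\in\cP$, and let $(P_t)$ be the semigroup of a Markov solution. As in the third step, Proposition \ref{prop:occupation} shows that, for almost every $s$, the point $X_s$ almost surely has positive coordinates. For such $s<t$ and continuous $g$, we get $\E g(X_t)=\E P_{t-s}g(X_s)$. By (i), the right-hand side tends to $P_tg(x)$ as $s\to0$. The one dimensional distributions are thus determined for every starting point, and this implies uniqueness in law \cite[Section 6.2]{SV}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Take $x\in\cP\setminus\cP^*$. Let $W$ be the set of indices that are never infected, and let $w(y)=\sum_{i\in W}y_i$. For $i\in W$, every monomial of $\gamma_i$ contains a factor $y_j$ with $j\in W$, so $\gamma_i\le Cw$. By \eqref{eq:coord}, along any admissible process the drift of $w(X)$ is bounded in absolute value by $Cw(X)$, and its variance by $Cw(X)^2$.

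If $w(X)$ starts at zero, it stays there by Gronwall's lemma. If it starts at a positive value, $\log w(X)$ has bounded coefficients, so $w(X)$ stays positive. The face $\cP\cap\{w=0\}$ contains $x$ and does not contain $x^0$. Its indicator function is constant along every admissible process, and all the assertions follow. \qed

\section{Proof of the hitting estimate}\label{se:hit}
We fix $x\in\cP^*$ and $r\le1/2$, and we write $m=m(x,r)$ and $\|\cdot\|=\|\cdot\|_{x,r}$. We identify $(V,\|\cdot\|)$ isometrically with $\R^n$. We also relabel the coordinates so that
\[
m_1\ge m_2\ge\dots\ge m_d>0 .
\]
Let $X$ be admissible from $(s,y)$, with $\|y-x\|\le1/4$.

\subsection{The rescaled coefficients}

\begin{lemma}\label{lem:rescale}
There is a structural $C$ such that, for $y'\in B(x,r)$ and $\alpha\in\cA$,
\[
r\,a^\alpha(y')\le CI_n,\qquad r\|b^\alpha(y')\|\le C .
\]
If moreover $y'\ge\delta m$ with $\delta\le1$, then $r\,a^\alpha(y')\ge C^{-1}\delta^DI_n$.
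\end{lemma}

\begin{proof}
Up to the factor $2Z$, \eqref{eq:norm} is a quotient norm. The dual norm of a linear form $\xi$ on $V$ is therefore given by
\[
\|\xi\|_*^2=(2Z)^{-2}\sum_er\,m^{\nu_e}\,\xi(\zeta_e)^2 .
\]
The quadratic form $a^\alpha(y')$, evaluated at $\xi$, is within a factor $\Lambda$ of $\sum_e(y')^{\nu_e}\xi(\zeta_e)^2$. Since $y'\le\frac32m$ by Lemma \ref{lem:geometry}(i), both bounds on $a^\alpha$ follow.

For the drift, \eqref{eq:key} gives $r\,m^{\nu_e-\be_j}\le\sqrt{r\,m^{\nu_e}}$ for $j\in S_e$, and we also have $r\,m^{\nu_e}\le\sqrt{r\,m^{\nu_e}}$. So the coefficient of $\zeta_e$ in $r\,b^\alpha(y')$ is bounded by $C\sqrt{r\,m^{\nu_e}}$, and we conclude by \eqref{eq:norm}.
\end{proof}

In particular, let $\theta\le1$ and let $\sigma\le\sigma'\le\sigma+\theta r$ be stopping times between which $X$ stays in $B(x,r)$. Then, for a structural $C_3$,
\begin{equation}\label{eq:displacement}
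\E\|X_{\sigma'}-X_\sigma\|^2\le C_3\theta .
\end{equation}

\subsection{Leaving the boundary, by induction on the coordinates}
For $0\le k\le d$, let $\mathscr H_k$ be the following statement. There are a structural $\delta_k\in(0,1/(4d)]$ and a stopping time $\sigma_k\le s+kr/(8d)$ such that
\[
\sup_{s\le v\le\sigma_k}\|X_v-y\|\le\frac k{4d}
\]
almost surely, and such that the event
\[
\Omega_k=\bigl\{X^j_{\sigma_k}\ge\delta_km_j\text{ for all }j\le k\bigr\}
\]
has probability at least $1-k/(2d)$.

\begin{proposition}\label{prop:induction}
The statement $\mathscr H_k$ holds for all $0\le k\le d$.
\end{proposition}

\begin{proof}
For $k=0$, take $\sigma_0=s$ and $\delta_0=1/(4d)$. Assume $\mathscr H_k$ for some $k<d$, and let $i=k+1$. Define structural constants by
\[
\beta=\frac{(\delta_k/2)^D}{2C_1},\qquad\theta=\min\Bigl(\frac1{8d},\frac{\delta_k^2}{4dC_3}\Bigr),\qquad\delta_{k+1}=\min\Bigl(\frac{\delta_k}2,\frac\beta{C_1},\frac{\beta\theta}{4d}\Bigr).
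\]
If $i$ is a root of $(x,r)$, the $i$th coordinate is at least $m_i/2$ throughout $B(x,r)$, by Lemma \ref{lem:geometry}(i). We may then take $\sigma_{k+1}=\sigma_k$.

Suppose that $i$ is not a root. By Lemma \ref{lem:order}(i), there is a reaction $e$ with $i\in S_e$ such that $m_i=r\,m^{\nu_e-\be_i}$ and $\nu_e-\be_i$ is supported in $[k]$. Let $\sigma_{k+1}$ be the first time $v\ge\sigma_k$ at which one of the following occurs:
\[
\text{(a) }X^i_v\ge\delta_{k+1}m_i,\qquad\text{(b) }\|X_v-X_{\sigma_k}\|\ge\delta_k,\qquad\text{(c) }v=\sigma_k+\theta r .
\]
The bounds on the time and on the displacement required in $\mathscr H_{k+1}$ hold by construction. In particular $X$ stays in $B(x,r)$. By \eqref{eq:displacement}, the probability that (b) occurs at $\sigma_{k+1}$ is at most $C_3\theta/\delta_k^2\le1/(4d)$.

On $\Omega_k$, Lemma \ref{lem:geometry}(i) shows that $X^j_v\ge\delta_km_j/2$ for $j\le k$ and $v\in[\sigma_k,\sigma_{k+1}]$. On this interval,
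\[
\gamma_i(X_v)\ge X_v^{\nu_e-\be_i}\ge(\delta_k/2)^D\,\frac{m_i}r .
\]
For $v<\sigma_{k+1}$ we also have $X_v^i<\delta_{k+1}m_i$. By \eqref{eq:coord} and since $r\le1$, the drift of $X^i$ is then at least $\beta m_i/r$. On the other hand, $X^i_{\sigma_{k+1}}-X^i_{\sigma_k}\le\delta_{k+1}m_i$, because $X^i$ is non-negative and continuous. Optional stopping gives
\[
\frac\beta r\,\E\bigl[\mathbf 1_{\Omega_k}(\sigma_{k+1}-\sigma_k)\bigr]\le\delta_{k+1}.
\]
The probability that $\Omega_k$ holds and (c) occurs at $\sigma_{k+1}$ is thus at most $\delta_{k+1}/(\beta\theta)\le1/(4d)$.

On the rest of $\Omega_k$, case (a) occurs and the first $k$ coordinates satisfy $X^j_{\sigma_{k+1}}\ge\delta_{k+1}m_j$. Hence $\Pr(\Omega_{k+1})\ge\Pr(\Omega_k)-1/(2d)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hit}}
We use the following form of the Krylov--Safonov estimate \cite{KS79}, see also \cite{Kr23}.

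\begin{theorem}\label{thm:KS}
Let $Y$ be an It\^o process in $\R^n$ with $Y_0=0$. Suppose that, until $Y$ leaves the open unit ball, its progressively measurable covariance and drift satisfy $\lambda I_n\le a_v\le\lambda^{-1}I_n$ and $|b_v|\le\lambda^{-1}$. Let $\Gamma'\subset[1/4,1]\times\{|y|\le1/2\}$ be compact, with $|\Gamma'|\ge\mu'>0$. Then the graph of $Y$ hits $\Gamma'$ before $Y$ leaves the unit ball with probability at least $p'(n,\lambda,\mu')>0$.
\end{theorem}

\textit{First Step.} Set $\delta_\star=\delta_d$ and $\sigma=\sigma_d$. By Proposition \ref{prop:induction}, we have $\sigma\le s+r/8$, the process satisfies $\|X-x\|\le1/2$ up to time $\sigma$, and $X_\sigma\ge\delta_\star m$ with probability at least $1/2$. Admissible processes exist by Proposition \ref{prop:exist}, so this proves (i).
\vskip4pt

\textit{Second Step.} In the setting of (ii), we have $t\le\sigma\le t+r/4$. We condition on $(\sigma,X_\sigma)$ and work on the event $\{X_\sigma\ge\delta_\star m\}$. Let $\psi$ be the path that moves at constant speed from $X_\sigma$ to $z$ during $[\sigma,t+r/2]$ and then stays at $z$. Then $\|\psi'\|\le4/r$. By convexity, $\psi\ge\delta m$ and $\|\psi-x\|\le1/2$ at all times. Define
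\[
Y_v=\delta^{-1}\bigl(X_{\sigma+rv}-\psi(\sigma+rv)\bigr),\qquad v\ge0 .
\]
As long as $\|Y_v\|\le1$, the point $X_{\sigma+rv}$ is within distance $3/4$ of $x$, and it is bounded below by $\delta m/2$ by Lemma \ref{lem:geometry}(i). By Lemma \ref{lem:rescale}, the process $Y$ satisfies the assumptions of Theorem \ref{thm:KS}, with $\lambda$ depending only on $\delta$, the network and $\Lambda$. The set
\[
\Gamma'=\Bigl\{\Bigl(\frac{t'-\sigma}r,\frac{y'-z}\delta\Bigr):(t',y')\in\Gamma\Bigr\}
\]
lies in $[1/4,1]\times\{\|\cdot\|\le1/2\}$, and its measure is at least $\mu/2$ times the volume of a ball of radius $1/2$ in $\R^n$. If the graph of $Y$ hits $\Gamma'$ before $Y$ leaves the unit ball, then the graph of $X$ hits $\Gamma$ before $\|X-x\|$ reaches $1$. This proves (ii) with $p=p'/2$. \qed

\begin{thebibliography}{99}
\bibitem{ADS} D. Angeli, P. De Leenheer and E. D. Sontag. A Petri net approach to the study of persistence in chemical reaction networks. \emph{Math. Biosci.} 210 (2007).
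\bibitem{ABBP} S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins. Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} 123 (2002).
\bibitem{BCCD} E. Bayraktar, A. Cecchin, A. Cohen and F. Delarue. Finite state mean field games with Wright--Fisher common noise. \emph{J. Math. Pures Appl.} 147 (2021).
\bibitem{DL} P. Daskalopoulos and K.-A. Lee. H\"older regularity of solutions of degenerate elliptic and parabolic equations. \emph{J. Funct. Anal.} 201 (2003).
\bibitem{DP} D. A. Dawson and E. A. Perkins. On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} 50 (2006).
\bibitem{DB} E. DiBenedetto. Harnack estimates in certain function classes. \emph{Atti Sem. Mat. Fis. Univ. Modena} 37 (1989).
\bibitem{DoLi} D. Dolgopyat and C. Liverani. Energy transfer in a fast-slow Hamiltonian system. \emph{Comm. Math. Phys.} 308 (2011).
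\bibitem{EM} C. L. Epstein and R. Mazzeo. \emph{Degenerate Diffusion Operators Arising in Population Biology}. Princeton University Press, 2013.
\bibitem{EM16} C. L. Epstein and R. Mazzeo. Harnack inequalities and heat kernel estimates for degenerate diffusion operators arising in population biology. \emph{Appl. Math. Res. Express} (2016).
\bibitem{EP} C. L. Epstein and C. A. Pop. The Feynman--Kac formula and Harnack inequality for degenerate diffusions. \emph{Ann. Probab.} 45 (2017).
\bibitem{ES} G. L. Eyink and Y.-K. Shi. Kinetic wave turbulence. \emph{Physica D} 241 (2012).
\bibitem{GKRV} C. Giardin\`a, J. Kurchan, F. Redig and K. Vafayi. Duality and hidden symmetries in interacting particle systems. \emph{J. Stat. Phys.} 135 (2009).
\bibitem{KQS} S. Kim, M. Quattropani and F. Sau. Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs. arXiv:2505.02400.
\bibitem{Kr86} N. V. Krylov. On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale. \emph{Math. USSR Sb.} 58 (1987).
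\bibitem{Kr23} N. V. Krylov. On potentials of It\^o's processes with drift in $L_{d+1}$. \emph{Potential Anal.} 59 (2023).
\bibitem{KS79} N. V. Krylov and M. V. Safonov. An estimate of the probability that a diffusion process hits a set of positive measure. \emph{Soviet Math. Dokl.} 20 (1979).
\bibitem{KS80} N. V. Krylov and M. V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Math. USSR Izv.} 16 (1981).
\bibitem{LO} C. Liverani and S. Olla. Toward the Fourier law for a weakly interacting anharmonic crystal. \emph{J. Amer. Math. Soc.} 25 (2012).
\bibitem{Mo} A. Montanari. Harnack inequality for a subelliptic PDE in nondivergence form. \emph{Nonlinear Anal.} 109 (2014).
\bibitem{Na} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1997).
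\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger. Balls and metrics defined by vector fields I. \emph{Acta Math.} 155 (1985).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{XX} J. Xiong and W. Xu. Pathwise uniqueness for cyclically catalytic branching diffusions. arXiv:2607.22220.
\bibitem{ZD} F. Zhang and K. Du. Krylov--Safonov estimates for a degenerate diffusion process. \emph{Stochastic Process. Appl.} 130 (2020).
\end{thebibliography}
\end{document}
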